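\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\rk}{rk}
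\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}

\title[Degree and signature without base-point-freeness]{The degree--signature inequality for arithmetically Cohen--Macaulay bundles and maximal Cohen--Macaulay modules without base-point-freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be an ample divisor on a smooth complex projective surface $Y$ of signature $\sigma=K_Y^2-8\chi(\cO_Y)$. Anghel proved that, if $|H|$ is base-point-free, a nonzero arithmetically Cohen--Macaulay (aCM) bundle forces $H^2\ge\sigma$, and left open the case of an arbitrary ample divisor. We settle that case. The inequality holds as soon as $H$ has one nonzero section, and it is false for ample divisors in general.

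More precisely, if $mH$ is algebraically equivalent to an effective divisor, then an aCM bundle, or any maximal Cohen--Macaulay module over the completed section ring, forces $3\sigma\le(m^2+2)H^2$. The order $m^2$ is optimal: we construct aCM bundles of rank two on pairs with $|mH|$ base-point-free and $\sigma=c\,m^2H^2$, where $c>0$ is fixed and $m$ is any power of $3$. We also bound the local cohomology of every finitely generated module from below, with the optimal order of growth in $\sigma$, and extend the obstruction to every dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Hochster conjectured that every complete local domain has a \emph{maximal Cohen--Macaulay} (MCM) module, that is, a nonzero finitely generated module whose depth is the dimension of the ring \cite{Ho}. The counterexamples found in 2026 are completed section rings of polarized varieties, and they rest on a numerical obstruction. Let $H$ be an ample base-point-free divisor on a smooth complex projective surface $Y$. Anghel \cite[Thm.~1.1]{An2} proved that
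\begin{equation}\label{eq:basic}
H^2\ \ge\ \sigma(Y):=K_Y^2-8\chi(\cO_Y)
\end{equation}
whenever $Y$ carries a nonzero \emph{arithmetically Cohen--Macaulay} (aCM) bundle, a vector bundle $\cE$ with $H^1(Y,\cE(tH))=0$ for all $t\in\ZZ$. For Ulrich bundles the inequality is due to Beauville in Picard rank one (see \cite[\S3]{An3}) and to \cite{An1} in general. An aCM bundle corresponds to a graded MCM module over the section ring. The passage to arbitrary MCM modules over its completion was proposed by Chen \cite{Ch} for $K_Y\equiv4H$, was made in \cite{OAI} with the weaker conclusion $2H^2\ge\sigma(Y)$, and was completed by Anghel and Chindea \cite[Thm.~4.1]{AC2}, who obtained \eqref{eq:basic}.

All these theorems assume that $|H|$ is base-point-free. For \emph{semistable} aCM bundles ampleness is enough, and \cite[Rem.~2.8]{An2} leaves open whether it is enough for all aCM bundles. This note answers the question, and the answer has two parts.

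First, \eqref{eq:basic} holds, for aCM bundles and for ungraded MCM modules, as soon as the ample divisor $H$ has a single nonzero section. In general, if $mH$ is algebraically equivalent to an effective divisor, then $3\sigma(Y)\le(m^2+2)H^2$ (Theorem~\ref{thm:A}). No projection to $\PP^2$ is available here, so the proof cannot use Horrocks' theorem. It uses one curve instead. If $\cE$ is aCM, $D\in|H|$ and $\cF\subset\cE$ is saturated, then
\[
h^0(\cE(tH))-h^0(\cE((t-1)H))=h^0(\cE(tH)|_D)\ \ge\ \chi(\cF(tH)|_D),
\]
however singular or nonreduced $D$ may be. A version of this estimate holds for ungraded modules and bounds their local cohomology from below (Theorem~\ref{thm:B}).

Second, the section cannot be dispensed with. There are ample divisors carrying aCM bundles of rank two for which $\sigma(Y)/H^2$ is arbitrarily large, and of order $m^2$ (Theorem~\ref{thm:C}). Thus \eqref{eq:basic} fails for ample divisors even after multiplication by a constant, and the dependence on $m$ in Theorem~\ref{thm:A} is optimal up to a constant factor. In these examples $H$ differs by a torsion class from a base-point-free divisor whose completed section ring has no MCM module.

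Section~\ref{sec:statements} contains the statements. Theorems~\ref{thm:A} and \ref{thm:B} are proved in Section~\ref{sec:proof}, and the examples are built in Section~\ref{sec:example}. Section~\ref{sec:higher} gives the obstruction in every dimension. Section~\ref{sec:remarks} treats polarizations of degree one and the sharpness of the bounds.

\section{Statements}\label{sec:statements}

We work over $\CC$. Throughout, $Y$ is a smooth connected projective surface and $H$ is an ample divisor on it. We put $\cF(t):=\cF\otimes\cO_Y(tH)$ and
\[
d:=H^2,\qquad \sigma=\sigma(Y):=K_Y^2-8\chi(\cO_Y)=\tfrac13\bigl(K_Y^2-2c_2(Y)\bigr)=\tfrac23\int_Y\ch_2(T_Y).
\]
We write $R(Y,H)=\bigoplus_{t\ge0}H^0(Y,\cO_Y(tH))$ for the section ring and $\Rh(Y,H)$ for its completion at the vertex, with maximal ideal $\fm$. Two divisors are algebraically equivalent if their difference lies in $\Pic^0$.

\begin{theorem}\label{thm:A}
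Suppose that $(Y,H)$ carries a nonzero aCM bundle or, more generally, that $\Rh(Y,H)$ has an MCM module. If $m\ge1$ and $mH$ is algebraically equivalent to an effective divisor, then
\[
\sigma(Y)\ \le\ \frac{m^2+2}{3}\,H^2 .
\]
In particular, $H^2\ge K_Y^2-8\chi(\cO_Y)$ whenever $H^0(Y,\cO_Y(H))\ne0$.
\end{theorem}

\subsection*{The section ring}
We recall some standard facts, valid for any ample divisor $H$ on a smooth connected projective variety $X$ of dimension $n\ge2$ (see \cite[\S5]{GW}). The ring $R=R(X,H)$ is a finitely generated normal domain of dimension $n+1$. By excellence, its completion $\Rh$ is a normal domain. For homogeneous $x\in R$ of positive degree, the open set $X_x=\{x\ne0\}$ is affine and $R_x=\bigoplus_{t\in\ZZ}\Gamma(X_x,\cO_X(tH))$. Hence the punctured spectrum of $R$ is the smooth variety $\mathbf{Spec}_X\bigoplus_{t\in\ZZ}\cO_X(tH)$.

For a nonzero vector bundle $\cE$, the module $\Gamma_*(\cE)=\bigoplus_tH^0(X,\cE(t))$ is finitely generated and has depth at least $2$ at the vertex. For $i\ge1$, its local cohomology in degree $i+1$ is $\bigoplus_tH^i(X,\cE(t))$. So on a surface an aCM bundle gives a graded MCM module over $R$, and by completion one over $\Rh$, of the same rank. An MCM module over the domain $\Rh$ has positive rank and $H^2_\fm=0$. Theorem~\ref{thm:A} is therefore contained in the following estimate, where $\ell$ denotes length, possibly infinite.

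\begin{theorem}\label{thm:B}
If $m\ge1$ and $mH$ is algebraically equivalent to an effective divisor, then every finitely generated $\Rh(Y,H)$-module $M$ satisfies
\begin{equation}\label{eq:length}
\ell\bigl(H^2_\fm(M)\bigr)\ \ge\ \frac{m}{24}\,\bigl(3\sigma-(m^2+2)d\bigr)\rk M .
\end{equation}
\end{theorem}

When $H$ is effective, every $m$ may be used. If moreover $\sigma>d$, the choices $m=1$ and $m=k:=\lfloor\sqrt{\sigma/d}\rfloor$ give
\begin{equation}\label{eq:cubic}
\ell\bigl(H^2_\fm(M)\bigr)\ \ge\ \max\Bigl\{\frac{\sigma-d}{8},\ \frac{k^3-k}{12}\,d\Bigr\}\rk M .
\end{equation}
For base-point-free $H$, bounds linear in the rank were obtained under restrictions on $K_Y$ in \cite{Ch,AC1}, and in general with a very small coefficient in \cite[Cor.~2.3]{AC2}. The coefficient $(\sigma-d)/8$ is recorded as open in \cite[\S1.2]{AC2}. The second term in \eqref{eq:cubic} grows like $\sigma^{3/2}$ for bounded $d$, and this order is optimal (Remark~\ref{rem:order}).

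\subsection*{Ample divisors without sections}

\begin{theorem}\label{thm:C}
There is a constant $c>0$ with the following property. For every $m\in\{3,9,27,\dots\}$ there are a smooth connected projective surface $Y$ and ample divisors $H$ and $H_0$ on $Y$ such that
\begin{enumerate}
\item[(i)] $|H_0|$ is base-point-free and $mH\sim mH_0$;
\item[(ii)] $\sigma(Y)=c\,m^2H^2$;
\item[(iii)] $(Y,H)$ carries an aCM bundle of rank two.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:D}
Let $\rho(m)$ be the supremum of $\sigma(Y)/H^2$ over the pairs $(Y,H)$ that carry a nonzero aCM bundle and have $|jH|\neq\emptyset$ for some $1\le j\le m$. Then
\[
\rho(1)=1,\qquad \frac c9\,m^2\ \le\ \rho(m)\ \le\ \frac{m^2+2}{3}\quad(m\ge3).
\]
Moreover, there are numerically equivalent ample divisors $H$ and $H_0$ on a surface $Y$ such that $R(Y,H)$ has a graded MCM module of rank two, while $\Rh(Y,H_0)$ has no MCM module.
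\end{corollary}

\begin{proof}
The upper bounds are Theorem~\ref{thm:A}. The lower bounds come from $(\PP^2,\cO(1))$ and from Theorem~\ref{thm:C} for the largest power of $3$ not exceeding $m$. For the last assertion take $cm^2>1$ in Theorem~\ref{thm:C} and apply Theorem~\ref{thm:A} to $H_0$.
\end{proof}

The same examples show that algebraic equivalence cannot be replaced by numerical equivalence in Theorem~\ref{thm:A}. Their rank is the least possible, since an aCM line bundle forces \eqref{eq:basic} for every ample $H$ \cite[Rem.~2.8]{An2}.

\begin{remark}[provenance]
Applying Bogomolov's inequality to the Harder--Narasimhan factors is the idea of \cite{An2}. Extending a module across the exceptional divisor of the cone and normalizing the slopes of the extension is the method of \cite{Ch,OAI}. That normalization, reproved in Lemma~\ref{lem:normal}, goes back to Langton \cite{La} and Chen--Sun \cite{CS}. The new ingredients are Lemma~\ref{lem:one}, its extension in Lemma~\ref{lem:positive}, and the construction of Section~\ref{sec:example}. The proofs use no result from the 2026 preprints.
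\end{remark}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

The two lemmas of this section are needed again in Section~\ref{sec:higher}. We therefore let $X$ be a smooth connected projective variety of dimension $n\ge2$, with $H$ ample and $d=H^n$.

\subsection*{Lattices}
Let $V_0=\mathbf{Spec}_X\bigoplus_{t\ge0}\cO_X(tH)$. Since $\cO_X(tH)$ is globally generated for $t\gg0$, the map $V_0\to X\times\Spec R$ is finite. So $V_0\to\Spec R$ is projective; it contracts the zero section to the vertex and is an isomorphism elsewhere. Put $V=V_0\times_{\Spec R}\Spec\Rh$, and let $p\colon V\to X$ be the projection, an affine morphism.

The zero section $X\subset V$ is a Cartier divisor, and $\cO_V(-X)\cong p^*\cO_X(H)$ is ample. Its complement $U$ is the punctured spectrum of $\Rh$. All closed points of $V$ lie on the smooth connected divisor $X$, so $V$ is regular and integral. If a coherent sheaf on $V$ is supported on $X$, its direct image under $p$ is coherent and has the same cohomology.

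Let $M$ be a finitely generated $\Rh$-module. A \emph{lattice} of $M$ is a coherent sheaf $\cM$ on $V$ such that $\cM|_U\cong\widetilde M|_U$ and local equations of $X$ are nonzerodivisors on $\cM$. Put $\cM_t=\cM(-tX)$ and $\overline\cM=\cM/\cM_1$. The $\cM_t$ form a decreasing chain with
\[
\cM_t/\cM_{t+1}\cong\overline\cM(t)\qquad(t\in\ZZ).
\]
Their union is the direct image of $\widetilde M|_U$ under the affine morphism $U\to V$. Hence
\begin{equation}\label{eq:limit}
\varinjlim_{t\to-\infty}H^1(V,\cM_t)=H^1(U,\widetilde M)=H^2_\fm(M).
\end{equation}

\subsection*{The estimate from one section}

\begin{lemma}\label{lem:one}
Let $\cM$ be a lattice of $M$ such that $\cG=\overline\cM$ is pure of dimension $2$. Let $D\subset X$ be an effective divisor that is algebraically equivalent to $mH$, with $m\ge1$, and contains no component of $\Supp\cG$. Then
\[
\sum_{t=0}^{m-1}\chi(\cG(t))\ \ge\ -\,\ell\bigl(H^2_\fm(M)\bigr).
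\]
\end{lemma}

\begin{proof}
The sheaf $\cG$ has no zero-dimensional subsheaf, so $H^0(X,\cG(t))=0$ for $t\ll0$. Using also Serre vanishing on $V$ and on $X$, fix $l>m$ such that
\[
H^0(X,\cG(t))=0\quad(t<-l),\qquad H^i(V,\cM_t)=H^i(X,\cG(t))=0\quad(i>0,\ t\ge l).
\]
Consider the coherent sheaves on $X$
\[
\cF=p_*(\cM_0/\cM_l)\ \subset\ \cE=p_*(\cM_{-l}/\cM_l).
\]

(a) We have $h^1(\cE)\le\ell(H^2_\fm(M))$. Indeed, $H^1(V,\cM_{-l})$ surjects onto $H^1(X,\cE)$, because $H^2(V,\cM_l)=0$. It injects into $H^2_\fm(M)$ by \eqref{eq:limit}, because $H^1(V,\cM_{t+1})\to H^1(V,\cM_t)$ is injective for $t<-l$.

(b) The sheaves $\cF$, $\cE$ and $\cE/\cF$ are iterated extensions of twists of $\cG$, so a local equation of $D$ is a nonzerodivisor on each of them. Consequently $\cF|_D\to\cE|_D$ is an injection of sheaves of dimension at most one. For every $\xi\in\Pic^0(X)$ we obtain
\begin{align*}
\chi(\cF(m))-\chi(\cF)&=\chi\bigl((\cF\otimes\xi(D))|_D\bigr)\ \le\ h^0\bigl((\cE\otimes\xi(D))|_D\bigr)\\
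&\le h^0(\cE\otimes\xi(D))-h^0(\cE\otimes\xi)+h^1(\cE\otimes\xi).
\end{align*}

(c) Now let $\xi$ be general. By semicontinuity, $h^1(\cE\otimes\xi)\le h^1(\cE)$, and $h^0(\cG(t)\otimes\xi)\le h^0(\cG(t))=\chi(\cG(t))$ for $l\le t<l+m$. The function $\xi\mapsto h^0(\cE(m)\otimes\xi)$ is constant on a dense open subset of $\Pic^0(X)$, which we may assume contains both $\xi$ and $\xi(D-mH)$. Thus $h^0(\cE\otimes\xi(D))=h^0(\cE(m)\otimes\xi)$.

By the projection formula, $\cE(m)=p_*(\cM_{m-l}/\cM_{m+l})$. The natural map from this sheaf to $\cE$ has kernel $p_*(\cM_l/\cM_{l+m})$. Therefore
\[
h^0(\cE(m)\otimes\xi)-h^0(\cE\otimes\xi)\ \le\ \sum_{t=l}^{l+m-1}h^0(\cG(t)\otimes\xi)\ \le\ \sum_{t=l}^{l+m-1}\chi(\cG(t)).
\]

Since $\cF$ has a filtration with factors $\cG(t)$, $0\le t<l$, steps (a)--(c) give
\[
\sum_{t=l}^{l+m-1}\chi(\cG(t))-\sum_{t=0}^{m-1}\chi(\cG(t))=\chi(\cF(m))-\chi(\cF)\ \le\ \sum_{t=l}^{l+m-1}\chi(\cG(t))+\ell\bigl(H^2_\fm(M)\bigr).
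\]
Cancelling the common sum proves the lemma.
\end{proof}

\subsection*{Normalization of the slopes}
For a torsion-free sheaf $\cQ$ of rank $e>0$ on $X$ put
\[
\mu(\cQ)=\frac1d\Bigl(\frac{c_1(\cQ)}e-\frac{K_X}2\Bigr)\cdot H^{n-1},
\]
so that $\mu(\cQ(1))=\mu(\cQ)+1$. Let $a\in\QQ$ and $\theta=c_1(\cQ)/e+aH-K_X/2$. The component of degree two of $\ch(\cQ)\exp(aH-K_X/2)$ is $e\theta^2/2-\Delta/(2e)$, where $\Delta=2e\,c_2(\cQ)-(e-1)c_1(\cQ)^2$. The Hodge index theorem gives $\theta^2\cdot H^{n-2}\le d\,(\mu(\cQ)+a)^2$. If $\cQ$ is slope semistable, Bogomolov's inequality \cite[Thms.~3.4.1 and 7.3.1]{HL} gives $\Delta\cdot H^{n-2}\ge0$, whence
\begin{equation}\label{eq:bog}
\int_X\ch(\cQ)\exp(aH-K_X/2)\,H^{n-2}\ \le\ \frac{ed}2\,\bigl(\mu(\cQ)+a\bigr)^2 .
\end{equation}

\begin{lemma}[{cf.\ \cite{CS} and \cite[Prop.~3.3]{Ch}}]\label{lem:normal}
Let $M$ be reflexive of rank $r>0$, and let $a\in\QQ$. Then $M$ has a lattice $\cM$ such that $\overline\cM$ is torsion-free of rank $r$ and
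\[
\int_X\ch(\overline\cM)\exp(aH-K_X/2)\,H^{n-2}\ \le\ \frac{rd}8 .
\]
\end{lemma}

\begin{proof}
The double dual of the pull-back of $M$ to $V$ is a lattice. It is locally the kernel of a map of free sheaves, so its restriction to $X$ embeds locally in a free $\cO_X$-module and is torsion-free of rank $r$. After a twist by a large multiple of $X$, all Harder--Narasimhan slopes $\mu$ of this restriction are at most $\frac12-a$.

Among the lattices whose restriction is torsion-free with all slopes at most $\frac12-a$, the integer $c_1(\overline\cM)\cdot H^{n-1}$ is bounded above. Choose $\cM$ maximizing it. Let $\cQ=\overline\cM/\cK$ be the last Harder--Narasimhan factor, and let $\cM'=\ker(\cM\to\cQ)$. The inclusions $\cM'_1\subset\cM_1\subset\cM'$ give
\[
0\to\cQ(1)\to\overline{\cM'}\to\cK\to0 .
\]
So $\overline{\cM'}$ is torsion-free, of larger degree than $\overline\cM$. If $\mu(\cQ)\le-\frac12-a$, all its slopes are again at most $\frac12-a$, contradicting maximality. Hence every Harder--Narasimhan factor of $\overline\cM$ has $|\mu+a|\le\frac12$. Now sum \eqref{eq:bog} over these factors.
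\end{proof}

\subsection*{Conclusion}
Let $X=Y$ be a surface and let $r=\rk M$. We may assume $r>0$. Since $\Rh$ is normal, the map $M\to M^{\vee\vee}$ has kernel of dimension at most $2$ and cokernel of dimension at most $1$. It therefore induces a surjection on $H^2_\fm$, and, as in \cite[Cor.~2.3]{AC2}, we may assume $M$ reflexive.

Take the lattice of Lemma~\ref{lem:normal} for $a=(m-1)/2$, and put $\cG=\overline\cM$. By Riemann--Roch,
\[
\chi(\cG(t))=\int_Y\ch(\cG)\exp(tH-K_Y/2)-\frac{r\sigma}8,
\]
a quadratic polynomial in $t$ with leading coefficient $rd/2$. The numbers $0,\dots,m-1$ have mean $a$ and variance $(m^2-1)/12$, so
\[
\frac1m\sum_{t=0}^{m-1}\chi(\cG(t))\ \le\ \frac{rd}8+\frac{rd}2\cdot\frac{m^2-1}{12}-\frac{r\sigma}8=\frac r{24}\bigl((m^2+2)d-3\sigma\bigr).
\]
Lemma~\ref{lem:one} applies to $\cM$ and to any effective divisor algebraically equivalent to $mH$. It gives \eqref{eq:length}, which proves Theorems~\ref{thm:B} and \ref{thm:A}. \qed

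\section{The example}\label{sec:example}

In this section we prove Theorem~\ref{thm:C}. Put $Q=\PP^1\times\PP^1$. The surface $Y$ will be an abelian cover of a surface $Z$ of large signature that is finite over $Q$, and the bundle will be an extension of two line bundles. Each of its twists decomposes on $Z$ into extensions of line bundles pulled back from $Q$. We choose the cover so that each of these pieces is handled either by Kodaira vanishing or by one explicit extension on $Q$.

\subsection*{The base surfaces}

\begin{lemma}\label{lem:change}
Let $f\colon Z\to Q$ be a finite morphism from a smooth connected projective surface. Let $q_i\colon C_i\to\PP^1$, $i=1,2$, be finite morphisms from smooth connected projective curves, and put $S=C_1\times C_2$ and $q=q_1\times q_2$. After composing the $q_i$ with general automorphisms of $\PP^1$, the fibre product $Z\times_QS$ is a smooth surface. For each of its components $Z'$, with projections $\nu\colon Z'\to Z$ and $f'\colon Z'\to S$,
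\[
K_{Z'}\sim\nu^*K_Z+f'^*(K_S-q^*K_Q),\qquad \sigma(Z')=\deg\nu\cdot\sigma(Z).
\]
\end{lemma}

\begin{proof}
Smoothness is Kleiman's transversality theorem \cite[Thm.~III.10.8]{Ha} for the transitive action of $\mathrm{PGL}_2\times\mathrm{PGL}_2$ on $Q$. The fibre product is the preimage in $Z\times S$ of the diagonal of $Q\times Q$ and has codimension two, so its normal bundle is the pull-back of $T_Q$. This gives
\[
0\to T_{Z'}\to\nu^*T_Z\oplus f'^*T_S\to f'^*q^*T_Q\to0 .
\]
Take $c_1$ and $\ch_2$, and note that $\ch_2$ of the tangent bundle of a product of curves is zero.
\end{proof}

Ramified base change of this kind is a classical device in the geography of surfaces; compare \cite{So}.

\begin{lemma}\label{lem:base}
There are an integer $b\ge1$ and a constant $c_0>0$ with the following property. For every positive multiple $N$ of $b$ there is a finite morphism $f\colon Z\to Q$ from a smooth connected projective surface such that, for $L=f^*\cO_Q(1,1)$,
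\[
NL-K_Z\ \text{ is ample},\qquad \sigma(Z)=c_0N^2L^2 .
\]
\end{lemma}

\begin{proof}
By Atiyah \cite{At}, there is a smooth connected projective surface $Z_0$ of positive signature that is a double cover of a product of two curves. Mapping both curves onto $\PP^1$ gives a finite morphism $f_0\colon Z_0\to Q$. Put $L_0=f_0^*\cO_Q(1,1)$, choose $b\ge3$ with $(b-2)L_0-K_{Z_0}$ ample, and set $c_0=\sigma(Z_0)/(b^2L_0^2)$.

For $N=be$, apply Lemma~\ref{lem:change} to $f_0$ and to two maps $\PP^1\to\PP^1$ of degree $e$. Let $Z$ be a component of the fibre product, with projections $\nu\colon Z\to Z_0$ and $f\colon Z\to S=Q$. Then $\nu^*L_0=eL$ and $K_Z\sim\nu^*K_{Z_0}+(2e-2)L$. So $NL-K_Z\sim\nu^*((b-2)L_0-K_{Z_0})+2L$ is ample, and $\sigma(Z)/(e^2L^2)=\sigma(Z_0)/L_0^2$.
\end{proof}

\subsection*{An extension on the quadric}
Let $N$ and $f\colon Z\to Q$ be as in Lemma~\ref{lem:base}. For $x,y\in\frac1N\ZZ$ write $\cO[x,y]=\cO_Q(Nx,Ny)$. Call $(x,y)$ \emph{good} if $x,y\ge1$ or $x,y\le-1$. Let $J$ be either $\cO_Z$ or $\omega_Z$. Then
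\begin{equation}\label{eq:vanish}
\begin{aligned}
H^1(Z,J\otimes f^*\cO[x,y])&=0&&\text{if $(x,y)$ is good},\\
H^2(Z,J\otimes f^*\cO[x,y])&=0&&\text{if $y\ge1$}.
\end{aligned}
\end{equation}
The first line is Kodaira vanishing when $x,y\ge1$, and follows by Serre duality when $x,y\le-1$. For the second, $\omega_Z\otimes J^{-1}\otimes f^*\cO[-x,-y]$ has negative intersection with the nef class $f^*\cO_Q(1,0)$, so it has no sections.

\begin{lemma}\label{lem:ext}
Let $r\in\frac1N\ZZ$ with $|r|<1$. For a general extension
\[
0\to\cO[r-8,\,r+24]\to W\to\cO[r+22,\,r+14]\to0
\]
on $Q$, one has $H^1(Z,f^*W)=H^1(Z,f^*W^\vee)=0$.
\end{lemma}

\begin{proof}
By semicontinuity it suffices to find one such extension. Put $k=10N$. On $\PP^1$, with coordinates $u,v$, the forms $u^{2k},u^kv^k,v^{2k}$ and the forms $u^k,v^k$ give exact sequences
\[
0\to\cO(-k)^2\to\cO^3\to\cO(2k)\to0,\qquad 0\to\cO(-k)\to\cO^2\to\cO(k)\to0 .
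\]
Pull back the first sequence from the first factor of $Q$. Push it out along the surjection $\cO_Q(-k,0)^2\to\cO_Q(-k,k)$ given by the second sequence on the second factor. The result is an extension $W_0$ of $\cO_Q(2k,0)$ by $\cO_Q(-k,k)$, and $W_0\cong\cO_Q^3/\cO_Q(-k,-k)$. So $W=W_0\otimes\cO[r+2,r+14]$ is an extension of the required form, with a resolution
\[
0\to\cO[r-8,\,r+4]\to\cO[r+2,\,r+14]^3\to W\to0 .
\]
By \eqref{eq:vanish}, $H^1(Z,J\otimes f^*W)=0$ for $J=\cO_Z$ and for $J=\omega_Z$. The second vanishing is Serre dual to $H^1(Z,f^*W^\vee)=0$.
\end{proof}

\subsection*{Eigensheaves of prescribed degrees}
Let $G$ be a finite abelian group with character group $\widehat G$, and let $\Sigma\subset G\smallsetminus\{0\}$ generate $G$. A function $\phi\colon\widehat G\to\QQ$ is \emph{$\Sigma$-admissible} if it is a $\CC$-linear combination of the constant function $1$ and the functions $\psi\mapsto\psi(g)$, $g\in\Sigma$. For a $G$-cover $q\colon C\to\PP^1$, a $G$-linearized line bundle $A$ on $C$ and $\psi\in\widehat G$, put $A^\psi=(q_*A\otimes\psi)^G$. This is a line bundle on $\PP^1$. Its degree is computed below by the usual Chevalley--Weil argument (cf.\ \cite{Pa}).

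\begin{lemma}\label{lem:degrees}
Let $\phi_1,\dots,\phi_k$ be $\Sigma$-admissible. For every sufficiently divisible $N>0$ there are a connected $G$-cover $q\colon C\to\PP^1$ and $G$-linearized line bundles $A_1,\dots,A_k$ on $C$ such that every nontrivial stabilizer is generated by an element of $\Sigma$, and
\[
\deg A_j^\psi=N\phi_j(\psi)\qquad(1\le j\le k,\ \psi\in\widehat G).
\]
\end{lemma}

\begin{proof}
For $g\in\Sigma$ and $\zeta$ with $\zeta^{\operatorname{ord}g}=1$, let $\mathbf 1_{g,\zeta}$ be the indicator function of $\{\psi:\psi(g)=\zeta\}$. Each $\phi_j$ lies in the $\CC$-span of these functions. Being rational-valued, it lies in their $\QQ$-span. Since $\sum_\zeta\mathbf 1_{g,\zeta}=1$, for sufficiently divisible $N$ we can write
\[
N\phi_j=n_j+\sum_{g,\zeta}n_{j,g,\zeta}\,\mathbf 1_{g,\zeta}
\]
with integer coefficients and $\sum_\zeta n_{j,g,\zeta}=0$ for all $j,g$. Add one large integer to all the $n_{j,g,\zeta}$ and adjust the $n_j$. Then all $n_{j,g,\zeta}$ are positive, and $n(g):=\sum_\zeta n_{j,g,\zeta}$ does not depend on $j$.

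By the Riemann existence theorem there is a $G$-cover whose branch points consist, for each $g\in\Sigma$, of $n(g)$ pairs of points with local monodromies $g$ and $-g$. It is connected because $\Sigma$ generates $G$. For each pair let $P,P'\subset C$ be the two reduced fibres, and choose an integer $a_P$. Let $A=\cO_C\bigl(\sum a_P(P-P')\bigr)$, with its natural linearization. It has degree zero.

Consider one pair, and let $e=\operatorname{ord}g$. The element $g$ acts on suitable local parameters along $P$ by a primitive $e$-th root of unity $\theta$, and along $P'$ by $\theta^{-1}$. It acts on local generators of $A$ by $\theta^{-a_P}$ along both. The map $q^*A^\psi\to A\otimes\psi$ is an isomorphism off the ramification locus. Along $P$ and $P'$ it vanishes to the orders $w,w'\in\{0,\dots,e-1\}$ determined by
\[
\theta^{\,w-a_P}\psi(g)=1,\qquad\theta^{-w'-a_P}\psi(g)=1 .
\]
Thus $w+w'=0$ if $\psi(g)=\theta^{a_P}$, and $w+w'=e$ otherwise. Since $\deg P=\deg P'=|G|/e$,
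\[
\deg A^\psi=\sum_{\text{pairs}}\bigl(\mathbf 1_{g,\theta^{a_P}}(\psi)-1\bigr).
\]
Given $j$, choose the $a_P$ so that $\theta^{a_P}=\zeta$ for exactly $n_{j,g,\zeta}$ of the pairs belonging to $g$. Then $N\phi_j(\psi)-\deg A^\psi$ is an integer independent of $\psi$. Twisting $A$ by a line bundle from $\PP^1$ gives $A_j$.
\end{proof}

\subsection*{The group and the degrees}
Fix a power $m\ge3$ of $3$. Put $\Gamma=(\ZZ/m)^2$ and $G=\ZZ/m\times\Gamma$. The characters of $G$ are
\[
\psi_{t,\lambda}(a,\gamma)=\exp\bigl(2\pi i\,(ta+\lambda\cdot\gamma)/m\bigr)\qquad(t\in\ZZ/m,\ \lambda\in\Gamma).
\]
Each of the following two sets generates $G$:
\begin{align*}
\Sigma_1&=\{(a,\gamma):\ \gamma\equiv\pm(1,0)\ \text{or}\ \pm(0,1)\pmod 3\},\\
\Sigma_2&=\{(a,\gamma):\ \gamma\equiv\pm(1,1)\ \text{or}\ \pm(1,-1)\pmod 3\}.
\end{align*}
For $\lambda=(\lambda_1,\lambda_2)\in\Gamma$ let $u,v\in\ZZ/3$ be the classes of $\lfloor3\lambda_1/m\rfloor$ and $\lfloor3\lambda_2/m\rfloor$. Let $\varepsilon=\exp(2\pi i/3)$. For $w\in\ZZ/3$ put $\delta(w)=\varepsilon^w+\varepsilon^{-w}$, which is $2$ if $w=0$ and $-1$ otherwise. Define
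\[
\alpha(\lambda)=\delta(u)+\delta(v),\qquad\beta(\lambda)=\delta(u+v)+\delta(u-v).
\]
According as both, one or neither of $u,v$ vanish,
\begin{equation}\label{eq:values}
(\alpha,\beta)=(4,4),\quad(1,-2)\quad\text{or}\quad(-2,1).
\end{equation}

For every $h\colon\ZZ/m\to\QQ$, the function $\psi_{t,\lambda}\mapsto h(t)\alpha(\lambda)$ is $\Sigma_1$-admissible, and $\psi_{t,\lambda}\mapsto h(t)\beta(\lambda)$ is $\Sigma_2$-admissible. To see this, translate $\lambda$ by $\frac m3(w_1,w_2)$. This multiplies $h(t)\varepsilon^{j_1u+j_2v}$ by $\varepsilon^{j_1w_1+j_2w_2}$, and it multiplies $\psi_{t,\lambda}(a,\gamma)$ by $\varepsilon^{\gamma\cdot(w_1,w_2)}$. So the Fourier expansion of $h(t)\varepsilon^{j_1u+j_2v}$ involves only elements $(a,\gamma)$ with $\gamma\equiv(j_1,j_2)\pmod3$.

For $t\in\ZZ$ put $s_t=30t/m$, and let $\bar s_t\in[-15,15)$ be its representative modulo $30$. This representative depends only on $t$ modulo $m$. Let $h_-$ and $h_+$ be the indicator functions on $\ZZ/m$ of the conditions $|\bar s_t+5|<1$ and $|\bar s_t-5|<1$. Define three functions on $\widehat G$ by
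\[
\phi_A=5-(2h_-+8h_+)\alpha,\qquad \phi_B=-5+(8h_-+2h_+)\alpha,\qquad \phi=6(h_--h_+)\beta .
\]
The first two are $\Sigma_1$-admissible, and the third is $\Sigma_2$-admissible.

Fix a sufficiently divisible multiple $N$ of $bm$. Lemma~\ref{lem:degrees} gives $G$-covers $q_i\colon C_i\to\PP^1$ whose nontrivial stabilizers are generated by elements of $\Sigma_i$. It also gives linearized line bundles $A_1,B_1$ on $C_1$ and $A_2$ on $C_2$ with
\[
\deg A_1^\psi=N\phi_A(\psi),\qquad\deg B_1^\psi=N\phi_B(\psi),\qquad\deg A_2^\psi=N\phi(\psi).
\]
Take $f\colon Z\to Q$ from Lemma~\ref{lem:base} for this $N$. Compose the $q_i$ with general automorphisms of $\PP^1$, so that Lemma~\ref{lem:change} applies; the degrees do not change. Put $S=C_1\times C_2$ and $q=q_1\times q_2$.

\subsection*{The bundle}
On $S$ consider the $(G\times G)$-linearized line bundles
\[
A=A_1\boxtimes\bigl(A_2\otimes q_2^*\cO(5N)\bigr),\qquad B=B_1\boxtimes\bigl(A_2\otimes q_2^*\cO(-5N)\bigr).
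\]
For $t\in\ZZ$ and $\lambda\in\Gamma$, define an exact functor from equivariant sheaves on $S$ to sheaves on $Q$ by
\[
\cF_{t,\lambda}=\bigl(q_*\cF\otimes(\psi_{t,\lambda}\boxtimes\psi_{t,\lambda})\bigr)^{G\times G}\otimes\cO[s_t,s_t].
\]
With the three functions evaluated at $\psi_{t,\lambda}$, we have
\begin{equation}\label{eq:positions}
A_{t,\lambda}=\cO[s_t+\phi_A,\ s_t+5+\phi],\qquad B_{t,\lambda}=\cO[s_t+\phi_B,\ s_t-5+\phi].
\end{equation}

\begin{lemma}\label{lem:onto}
For every $(t,\lambda)$, this functor induces a surjective linear map
\[
\Ext^1_S(B,A)^{G\times G}\longrightarrow\Ext^1_Q(B_{t,\lambda},A_{t,\lambda}).
\]
\end{lemma}

\begin{proof}
The source classifies equivariant extensions. Such an extension splits equivariantly over the preimage of any affine open subset of $Q$, and the differences of the splittings form a \v Cech cocycle representing it. The map in question is therefore obtained by applying $H^1(Q,-)$ to the natural map
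\[
\bigl(q_*\cHom(B,A)\bigr)^{G\times G}\longrightarrow\cHom(B_{t,\lambda},A_{t,\lambda}).
\]
The second factors of $A$ and $B$ differ by $q_2^*\cO(10N)$. Hence this map has the form
\[
\kappa\boxtimes\mathrm{id}\colon\ \cO(l)\boxtimes\cO(10N)\longrightarrow\cO(l')\boxtimes\cO(10N),
\]
where $\kappa$ is an isomorphism outside the branch locus of $q_1$. Its cokernel has finite support, so $\kappa$ is surjective on $H^1(\PP^1,-)$. Since $H^1(\PP^1,\cO(10N))=0$, the K\"unneth formula finishes the proof.
\end{proof}

\begin{lemma}\label{lem:all}
For a general equivariant extension $0\to A\to\cW\to B\to0$ on $S$,
\[
H^1(Z,f^*\cW_{t,\lambda})=0\qquad\text{for all }t\in\ZZ,\ \lambda\in\Gamma .
\]
\end{lemma}

\begin{proof}
The bundle $\cW_{t,\lambda}$ is an extension of $B_{t,\lambda}$ by $A_{t,\lambda}$. If both pairs in \eqref{eq:positions} are good, the vanishing follows from \eqref{eq:vanish} for every extension class. There are four cases.

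(a) Suppose $s_t=\bar s_t$ and $h_-(t)=h_+(t)=0$. The pairs are $(s_t+5,s_t+5)$ and $(s_t-5,s_t-5)$, with $1\le|s_t\pm5|\le20$. Both are good.

(b) Suppose $s_t=r-5$ with $|r|<1$. The pairs are $(r-2\alpha,\,r+6\beta)$ and $(r-10+8\alpha,\,r-10+6\beta)$. By \eqref{eq:values} the possibilities are
\[
\begin{array}{c|cc}
(\alpha,\beta)&A_{t,\lambda}&B_{t,\lambda}\\ \hline
(1,-2)&\cO[r-2,\,r-12]&\cO[r-2,\,r-22]\\
(-2,1)&\cO[r+4,\,r+6]&\cO[r-26,\,r-4]\\
(4,4)&\cO[r-8,\,r+24]&\cO[r+22,\,r+14]
\end{array}
\]
All pairs in the first two rows are good. For the third row, Lemmas~\ref{lem:ext} and \ref{lem:onto} give the vanishing on a dense open subset of $\Ext^1_S(B,A)^{G\times G}$.

(c) Suppose $s_t=5-r$ with $|r|<1$. Then
\[
B_{t,\lambda}^\vee=\cO[r-2\alpha,\,r+6\beta],\qquad A_{t,\lambda}^\vee=\cO[r-10+8\alpha,\,r-10+6\beta].
\]
So the dual extension $0\to B_{t,\lambda}^\vee\to\cW_{t,\lambda}^\vee\to A_{t,\lambda}^\vee\to0$ is described by the same table. The first two rows again give good pairs. For the third, use Lemma~\ref{lem:onto} and the assertion about $W^\vee$ in Lemma~\ref{lem:ext}.

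(d) Suppose $s_t\ne\bar s_t$. All coordinates occurring in (a)--(c) have absolute value less than $27$. The present coordinates are obtained from these by adding one and the same nonzero multiple of $30$. So both pairs are good.

Only finitely many $(t,\lambda)$ fall under (b) and (c). A general extension class therefore satisfies all the conditions at once.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:C}}
Let
\[
\Lambda=\bigl\{\bigl((a_1,\gamma_1),(a_2,\gamma_2)\bigr)\in G\times G:\ \gamma_1+\gamma_2=0\bigr\}.
\]
This group acts freely on $S$. Indeed, the stabilizer in $G\times G$ of a point lies in $\langle g_1\rangle\times\langle g_2\rangle$ for some $g_i=(a_i,\gamma_i)\in\Sigma_i$. The vectors $\gamma_1,\gamma_2$ are independent modulo $3$, so they form a basis of $\Gamma$. Thus $(k_1g_1,k_2g_2)\in\Lambda$ forces $k_1\equiv k_2\equiv0\pmod m$. (This is the usual way to obtain surfaces isogenous to a product; compare the $(\ZZ/3)^2$-quotients in \cite{BC}.)

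By Lemma~\ref{lem:change}, $\widetilde Y=Z\times_QS$ is smooth. The group $\Lambda$ acts freely on it, so $Y'=\widetilde Y/\Lambda$ is a smooth projective surface, possibly disconnected, with a finite morphism $\nu\colon Y'\to Z$. The pull-back of the bundle $\cW$ of Lemma~\ref{lem:all} descends to a rank-two bundle $\cE$ on $Y'$. The trivial bundle on $\widetilde Y$, linearized by $\psi_{1,0}\boxtimes\psi_{1,0}$, descends to a line bundle $\eta$ with $\eta^m\cong\cO_{Y'}$. Define
\[
\cO(H_0)=\nu^*f^*\cO\bigl[\tfrac{30}m,\tfrac{30}m\bigr],\qquad\cO(H)=\cO(H_0)\otimes\eta .
\]
Then $H_0=(30N/m)\,\nu^*L$ is ample and base-point-free, and $mH\sim mH_0$.

The characters of $G\times G$ trivial on $\Lambda$ are the $\psi_{0,\lambda}\boxtimes\psi_{0,\lambda}$, $\lambda\in\Gamma$. Direct image under the finite morphism $q$ commutes with the base change $f$. Decomposing the $\Lambda$-invariants into characters therefore gives
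\[
\nu_*\bigl(\cE(tH)\bigr)\cong\bigoplus_{\lambda\in\Gamma}f^*\cW_{t,\lambda}\qquad(t\in\ZZ).
\]
By Lemma~\ref{lem:all}, $H^1(Y',\cE(tH))=0$ for all $t$.

Let $Y$ be a connected component of $Y'$, and restrict $\cE$, $H$ and $H_0$ to it. Assertions (i) and (iii) hold. Some component of $\widetilde Y$ is an \'etale cover of $Y$, so Lemma~\ref{lem:change} gives $\sigma(Y)=\deg(\nu|_Y)\,\sigma(Z)$. Hence
\[
\frac{\sigma(Y)}{H^2}=\frac{\sigma(Z)}{(30N/m)^2L^2}=\frac{c_0}{900}\,m^2 .
\]
This is (ii), with $c=c_0/900$ independent of $m$. \qed

\section{Higher dimension}\label{sec:higher}

Let $X$ be a smooth connected projective variety of dimension $n\ge2$, let $H$ be ample, and put $P_X=K_X^2-2c_2(X)$. The inequality $P_X\cdot H^{n-2}\le(n+1)H^n$ was derived from the existence of an Ulrich bundle by Lopez \cite[Lem.~3.1]{Lo}, and from that of an aCM bundle in \cite[Prop.~5.1]{An2}. For MCM modules over $\Rh(X,H)$ it was proved with $n+4$ in place of $n+1$ in \cite{An3}, and as stated in \cite[Thm.~E]{AC2}. In each case $|H|$ is base-point-free. Here we allow base curves, and divisors taken from multiples of $H$.

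\begin{theorem}\label{thm:higher}
Let $D_i\in|m_iH|$, with $m_i\ge1$ for $1\le i\le n-1$, be divisors whose intersection has dimension one. If $\Rh(X,H)$ has an MCM module, then
\[
\bigl(K_X^2-2c_2(X)\bigr)\cdot H^{n-2}\ \le\ \bigl(2+m_1^2+\dots+m_{n-1}^2\bigr)H^n .
\]
In particular, the bound $(n+1)H^n$ holds whenever the base locus of $|H|$ has dimension at most one.
\end{theorem}

Let $M$ be an MCM module. It is reflexive, and it is locally free on the regular scheme $U$. Let $x_i\in R_{m_i}$ define $D_i$. For $1\le k\le n$ put
\[
X_k=D_k\cap\dots\cap D_{n-1},\qquad V_k=p^{-1}(X_k),\qquad M^{(k)}=M/(x_k,\dots,x_{n-1})M,
\]
so that $X_n=X$ and $M^{(n)}=M$. The $D_i$ are ample and $\dim X_1=1$, so $X_k$ is a local complete intersection of pure dimension $k$. In particular the $x_i$ are part of a system of parameters, and $M^{(k)}$ is Cohen--Macaulay of dimension $k+1$. A lattice of $M^{(k)}$ has no sections supported on $X$; it is therefore an $\cO_{V_k}$-module, and it is locally free on $V_k\cap U$.

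For a polynomial $F$ put $(\nabla_aF)(t)=F(t)-F(t-a)$. For $k\ge2$ and a lattice $\cM$ of $M^{(k)}$ put
\[
F_\cM(t)=\chi(\overline\cM(t)),\qquad\Phi_k(\cM)=\sum_{t=0}^{m_1-1}\bigl(\nabla_{m_2}\cdots\nabla_{m_{k-1}}F_\cM\bigr)(t).
\]
There are $k-2$ difference operators in this formula.

\begin{lemma}\label{lem:positive}
For $2\le k\le n$, every lattice $\cM$ of $M^{(k)}$ has $\Phi_k(\cM)\ge0$.
\end{lemma}

\begin{proof}
Let $\cM'$ be the double dual of $\cM$ over $\cO_{V_k}$. Locally it is the kernel of a map of free $\cO_{V_k}$-modules, and a local equation of $X$ is a nonzerodivisor on $\cO_{V_k}$. So $\cM'$ is a lattice of $M^{(k)}$ containing $\cM$, and $\overline{\cM'}$ embeds locally in a free $\cO_{X_k}$-module. In particular $\overline{\cM'}$ is pure of dimension $k$.

At a generic point of $X_k$, the local ring of $V_k$ is Gorenstein of dimension one and $\cM$ has depth one, so $\cM$ is reflexive there. Hence $\cT=p_*(\cM'/\cM)$ is a coherent sheaf of dimension at most $k-1$. Computing $\chi(\cM'_t/\cM_{t+1})$ in two ways gives
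\[
F_\cM(t)-F_{\cM'}(t)=\chi(\cT(t+1))-\chi(\cT(t)).
\]
The right side has degree at most $k-2$, and its coefficient of $t^{k-2}$ is nonnegative. Thus $\Phi_k(\cM)\ge\Phi_k(\cM')$, and it suffices to treat $\cM'$. We use induction on $k$.

For $k=2$ we have $H^2_\fm(M^{(2)})=0$, so Lemma~\ref{lem:one} with $D=D_1$ gives $\Phi_2(\cM')\ge0$.

Let $k\ge3$. The divisor $D_{k-1}$ contains no component of $X_k$, so its local equations are nonzerodivisors on $\overline{\cM'}$. At a point of $X_{k-1}$, local equations of $X$ and of $p^*D_{k-1}$ therefore form a regular sequence on $\cM'$, and they remain one in the opposite order. So $\cN=\cM'|_{p^*D_{k-1}}$ is a lattice of $M^{(k-1)}$, with $F_\cN=\nabla_{m_{k-1}}F_{\cM'}$. By induction, $\Phi_k(\cM')=\Phi_{k-1}(\cN)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Let $r=\rk M$ and $d=H^n$. For a lattice $\cM$ of $M$, Riemann--Roch gives
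\[
\Phi_n(\cM)=\int_X\ch(\overline\cM)\,\td(X)\,\Bigl(\sum_{t=0}^{m_1-1}e^{tH}\Bigr)\prod_{i=2}^{n-1}\bigl(1-e^{-m_iH}\bigr).
\]
With dots standing for terms of degree greater than two, we have
\begin{gather*}
\td(X)=e^{-K_X/2}\Bigl(1-\frac{P_X}{24}+\cdots\Bigr),\qquad
1-e^{-m_iH}=m_iH\,e^{-m_iH/2}\Bigl(1+\frac{m_i^2H^2}{24}+\cdots\Bigr),\\
\sum_{t=0}^{m_1-1}e^{tH}=m_1\,e^{(m_1-1)H/2}\Bigl(1+\frac{(m_1^2-1)H^2}{24}+\cdots\Bigr).
\end{gather*}
Put $a=\frac12(m_1-1-m_2-\dots-m_{n-1})$. Then
\[
\frac{\Phi_n(\cM)}{m_1\cdots m_{n-1}}=\int_X\ch(\overline\cM)\,e^{aH-K_X/2}H^{n-2}+\frac r{24}\Bigl(\bigl(\textstyle\sum_im_i^2-1\bigr)d-P_X\cdot H^{n-2}\Bigr).
\]
The left side is nonnegative by Lemma~\ref{lem:positive}. For the lattice of Lemma~\ref{lem:normal}, the integral is at most $rd/8$. Hence $P_X\cdot H^{n-2}\le(\sum_im_i^2+2)d$.

Finally, if the base locus of $|H|$ has dimension at most one, then $n-1$ general members of $|H|$ meet in dimension one, and we may take all $m_i=1$.
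\end{proof}

\section{Remarks}\label{sec:remarks}

\begin{remark}[degree one]
The only ample base-point-free pair with $H^2=1$ is $(\PP^2,\cO(1))$. Theorem~\ref{thm:A}, by contrast, yields pairs with $H^2=1$ whose completed section ring has no MCM module.

Take $(Z,L)$ from Lemma~\ref{lem:base} with $L^2<\sigma(Z)$, and a general curve $C\in|L|$. Since $2p_g(Z)+1\ge\sigma(Z)\ge2$, we have $p_g(Z)>0$. As $|L|$ is base-point-free, it follows that $g(C)-q(Z)=h^0(K_Z+C)-h^0(K_Z)>0$. So the image of $\Pic(Z)$ in $\Pic(C)$ is a countable union of translates of a proper abelian subvariety of the Jacobian. Choose $L^2-1$ very general points $z_i\in C$. Because $C$ generates its Jacobian, no nonzero effective divisor $\sum a_iz_i$ has its class in that image.

Let $Y$ be the blow-up of $Z$ at the $z_i$, and let $H$ be the strict transform of $C$. Then $H^2=1$, and $H$ meets every exceptional curve. It also meets every other curve, since the image of a curve disjoint from $H$ would cut out on $C$ a nonzero divisor $\sum a_iz_i$. By the Nakai--Moishezon criterion $H$ is ample. It is effective, and $\sigma(Y)=\sigma(Z)-L^2+1>1$, so Theorem~\ref{thm:A} applies.
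\end{remark}

\begin{remark}[the order of the length bound]\label{rem:order}
The exponent $3/2$ given by \eqref{eq:cubic} cannot be raised. The pairs $(Z,L)$ constructed in Lemma~\ref{lem:base} have $L^2\le L_0^2$ and $\sigma(Z)=c_0N^2L^2$. By Kodaira vanishing, $H^1(Z,\cO_Z(tL))=0$ unless $0\le t<N=be$. For such $t$, the direct image of $\cO_{\PP^1}(t)$ under a self-map of degree $e$ is a sum of $e$ line bundles of degrees between $-1$ and $b-1$. Hence $h^1(Z,\cO_Z(tL))$ is at most $e^2$ times the largest of the numbers $h^1(Z_0,f_0^*\cO_Q(i,j))$ with $-1\le i,j<b$. Summing over $t$,
\[
\ell\bigl(H^2_\fm(\Rh(Z,L))\bigr)=O(N^3)=O\bigl(\sigma(Z)^{3/2}\bigr).
\]
\end{remark}

\begin{remark}[what remains open]
Corollary~\ref{cor:D} determines $\rho(1)$ and the order of growth of $\rho(m)$. It does not determine $\rho(m)$ for any $m\ge2$. We have not optimized the constant $c$, and the examples violate \eqref{eq:basic} only for large $m$. In particular, we do not know whether \eqref{eq:basic} can fail when $2H$ is effective. The examples are surfaces, and no analogue of Theorem~\ref{thm:C} is claimed in higher dimension.
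\end{remark}

\end{document}
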